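\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\numberwithin{equation}{section}

\begin{document}

\title[Singularities of stationary solutions]{Classification of the singularities of stationary solutions to the supercritical quasilinear Lane--Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the singular set of a positive stationary solution to $-\Delta_pu=u^q$ is discrete, and that the solution is asymptotic to the explicit radial one at each singular point. This holds for every $1<p<N$ and every $q$ between the Sobolev exponents of dimensions $N$ and $N-1$. More generally, a finite energy solution has a discrete singular set if and only if the divergence of its stress tensor is a measure. A sign property of this tensor replaces the monotonicity formula, which is not available for $p\ne2$.
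\end{abstract}

\maketitle

\section{Introduction and main results}

Two numbers govern the singularities of positive solutions to the Lane--Emden equation
\begin{equation}\label{LE}
-\Delta_pu=u^q\quad\text{in }\Omega\subset\R^N,\qquad 1<p<N,\quad q>p-1,
\end{equation}
namely
\[
\beta=\frac p{q-p+1},\qquad d=N-p-p\beta=N-(q+1)\beta .
\]
The equation is invariant under $u\mapsto r^\beta u(r\,\cdot)$, and the energy in a ball of radius $r$ scales like $r^d$. Thus $d>0$ means $q>p^*-1$, where $p^*=Np/(N-p)$. If $d+\beta>0$, there is the singular solution
\[
U_0(x)=\Lambda|x|^{-\beta},\qquad \Lambda^{q-p+1}=\beta^{p-1}(d+\beta).
\]

We first recall the semilinear case. For $-\beta<d\le0$, isolated singularities were classified by Gidas and Spruck \cite{GS} and by Caffarelli, Gidas and Spruck \cite{CGS}. Bidaut-V\'eron and V\'eron \cite{BVV} treated $0<d<1$ under the assumption $u\le C|x|^{-\beta}$; see also \cite{XY2}. For $d>0$, finite energy solutions need not be bounded, and it is not given that their singularities are isolated. The regularity theory concerns \emph{stationary} solutions, which are also critical for variations of the domain. Pacard \cite{Pa} proved that their singular set is $\mathcal H^d$-null, and compactness and stratification were studied in \cite{WW,FWZ}. This theory rests on a monotonicity formula, which makes blow-up limits homogeneous and allows dimension reduction.

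In the quasilinear case, Serrin and Zou \cite{SZ} proved the Liouville theorem and universal bounds for $d<0$. Esposito, Muglia, Sciunzi and Vuono \cite{EMSV} classified the subcritical singular solutions in $\R^N\setminus\{0\}$ under an integrability condition at infinity, and proved symmetry for more general singular sets. Isolated singularities were then classified by Xu and Yang \cite{XY} for $-\beta<d<0$, and by Yang \cite{Y} for $d=0$. As observed in \cite{XY}, the natural energy ceases to be monotone when $p\neq2$. We know of no result in the literature that determines the structure of the singular set for $p\ne2$ and $d>0$.

This paper does so in the range $0<d<1$, that is,
\begin{equation}\label{range}
\frac{Np}{N-p}<q+1<\frac{(N-1)p}{N-1-p},
\end{equation}
with no upper bound on $q$ if $p\ge N-1$. The singular set $\Sigma$ consists of the points near which $u$ is not essentially bounded.

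\begin{thm}\label{main}
Let $1<p<N$ and assume \eqref{range}. Let $u\in W^{1,p}_{loc}(\Omega)\cap L^{q+1}_{loc}(\Omega)$ be a positive stationary solution to \eqref{LE}. Then $\Sigma$ is discrete in $\Omega$, and
\[
\lim_{x\to x_0}|x-x_0|^\beta u(x)=\Lambda\qquad\text{for every }x_0\in\Sigma .
\]
\end{thm}

For $d>1$ there are stationary solutions that are singular on a line (Remark \ref{sharp}). We leave the case $d=1$ of Theorem \ref{main} open.

We obtain Theorem \ref{main} from results on the more general problem
\begin{equation}\label{P}\tag{$\mathcal P$}
-\Delta_pu=c(x)u^q,\qquad u>0\quad\text{in }\Omega,
\end{equation}
where $\Omega$ is a domain and $c$ is positive and locally Lipschitz.

\begin{defn}
A \emph{weak solution} is a function $u\in W^{1,p}_{loc}(\Omega)\cap L^{q+1}_{loc}(\Omega)$ that satisfies \eqref{P} in distributions. Its \emph{stress tensor} is
\[
T=\Big(\frac{|\nabla u|^p}p-c\,\frac{u^{q+1}}{q+1}\Big)I-|\nabla u|^{p-2}\nabla u\otimes\nabla u .
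\]
It is \emph{stationary} if $\dv T=-\frac{u^{q+1}}{q+1}\nabla c$ in distributions. We write
\[
W=|\nabla u|^p+u^{q+1},\qquad \rho=u^{-1/\beta}.
\]
\end{defn}

Outside $\Sigma$, a weak solution is $C^{1,\alpha}_{loc}$ \cite{DB,To} and stationary \cite{DMS}. The next theorem identifies exactly the solutions with isolated singularities.

\begin{thm}\label{iff}
Assume \eqref{range} and let $u$ be a weak solution of \eqref{P}. Then $\Sigma$ is discrete if and only if $\dv T$ is a Radon measure. In this case, for every $x_0\in\Sigma$,
\begin{equation}\label{asym}
\lim_{x\to x_0}|x-x_0|^\beta u(x)=c(x_0)^{-\beta/p}\Lambda .
\end{equation}
\end{thm}

By Lemma \ref{finite}, finite energy is automatic near an isolated singularity. Hence \eqref{asym} also describes every non-removable singularity of a solution that is locally bounded in a punctured ball, with no growth assumption.

The results are uniform. Part (ii) below is an analogue of the estimate of Almgren and Lieb \cite{AL} for minimizing harmonic maps.

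\begin{thm}\label{comp}
Assume \eqref{range}. Let $u_n$ be weak solutions of \eqref{P} such that $\int_EW(u_n)$ and $|\dv T(u_n)|(E)$ are bounded for every compact $E\subset\Omega$.
\begin{enumerate}
\item[(i)] A subsequence converges strongly in $W^{1,p}_{loc}\cap L^{q+1}_{loc}$, either to $0$ or to a weak solution with a discrete singular set. Outside this set the convergence is in $C^1_{loc}$.
\item[(ii)] On every compact set, the distance between two singular points of $u_n$ is bounded below independently of $n$.
\end{enumerate}
\end{thm}

The blow-up limits are identified by a symmetry theorem in which nothing is assumed about the singular set.

\begin{thm}\label{sym}
Assume \eqref{range}. Let $u>0$ be either a stationary solution of \eqref{LE} in $\R^N$, or a locally bounded solution in $\R^N\setminus\{0\}$. Suppose that, for some $\sigma<1$,
\[
\liminf_{R\to\infty}R^{-\sigma}\int_{B_R\setminus B_1}u^{q+1}\,dx<\infty .
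\]
Then $u$ is radial and strictly decreasing about some point $x_0$. Either $u$ is bounded, or $u=U_0(\cdot-x_0)$.
\end{thm}

As an application, singular solutions of this kind exist in domains without symmetry.

\begin{cor}\label{dir}
Assume \eqref{range} and let $\Omega$ be smooth, bounded and uniformly convex. For some $\lambda>0$, the problem $-\Delta_pv=\lambda(1+v)^q$, $v\in W^{1,p}_0(\Omega)$, has a positive solution which is a limit of bounded solutions (with parameters $\lambda_n\to\lambda$) and whose singular set is finite and nonempty.
\end{cor}

Our tool is an inequality on the chords of superlevel sets. It is a local, infinitesimal form of Brock's continuous Steiner symmetrization \cite{Br}. The passage from equality to radial symmetry follows Brock's idea of local symmetry, and bounded velocities for the chords were used in \cite{XY}. If our recollection is right, intervals of superlevel sets also enter the virial argument of \cite{OAI} for the semilinear Lane--Emden system; no result of that paper is used.

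We apply the inequality twice. Stretching the chords shows that $T$ is nonnegative definite up to lower order terms. This uses only that $u$ is a supersolution, so no regularity is needed. It leads to a Lipschitz bound for $\rho$. Translating the chords then gives symmetry, and stationarity allows this deformation to cross the unknown singular set.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{s2} contains the chord inequality and the sign property of $T$.
\item Section \ref{s3} contains the a priori estimates and a compactness lemma.
\item In Section \ref{s4} we prove Theorem \ref{sym}, and then the remaining results.
\end{itemize}

\section{Preliminary estimates}\label{s2}

In this section we only assume $d>0$. The letters $C,\gamma$ denote positive constants that may change from line to line and, unless otherwise stated, depend only on $N,p,q$. For local statements, after a dilation and a multiplication of $u$ by a constant, we may and do assume
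\[
\tfrac12\le c\le2,\qquad|\nabla c|\le1 .
\]
This is preserved by the rescaling $u_{x_0,r}(x)=r^\beta u(x_0+rx)$ for $r\le1$, and for all $r$ if $c\equiv1$.

We always use the lower semicontinuous, $p$-superharmonic representative of $u$. A positive solution in a punctured ball extends $p$-superharmonically to the ball \cite[Chapter 7]{HKM}. If $u$ is $p$-superharmonic in $B_4$, solves \eqref{P} in $B_4\setminus\{0\}$, and $h=\inf_{B_1}u$, then
\begin{equation}\label{basic}
h\le C,\qquad\int_{B_3}u^{p-1}\le Ch^{p-1},\qquad\int_{B_3\cap\{u<s\}}|\nabla u|^p\le Cs^p .
\end{equation}
Indeed, testing with $\varphi^pu^{1-p}$ gives $\int cu^{q-p+1}\varphi^p\le\int|\nabla\varphi|^p$, whence the first bound. The others are the weak Harnack inequality and the Caccioppoli inequality for $\min\{u,s\}$ \cite[Chapter 3]{HKM}.

We have $\tr T=\frac{N-p}p|\nabla u|^p-\frac N{q+1}cu^{q+1}$, and $4\mu:=\frac{N-p}p-\frac N{q+1}>0$. Testing \eqref{P} with $\zeta u$, where $\zeta\ge0$ is a cut-off function, we get
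\begin{equation}\label{trace}
\int\zeta\tr T\ge\mu\int\zeta W-C\int|\nabla\zeta|\,u|\nabla u|^{p-1}.
\end{equation}

\subsection{The chord inequality}
Fix a unit vector $e$ and write $x=(y,z)$, with $z=x\cdot e$ and $y\in e^\perp$. Set
\[
\bar\xi=\xi-2\xi_ze,\qquad L(\xi)=|\xi|^p/p,\qquad a=\nabla L .
\]
Let $w:\R^N\to[0,\infty]$ be continuous, and $C^1$ where it is finite. A \emph{chord} at level $s\in(0,\infty)$ is a bounded component of $\{z:w(y,z)>s\}$. It is \emph{transversal} if $w_z\ne0$ at both ends. Let $\T$ be the set of endpoints of transversal chords. For $x\in\T$, let $x^*=(y,z^*)$ be the other endpoint. Then $\T$ is open and $x\mapsto x^*$ is a $C^1$ involution. With $\xi=\nabla w(x)$ and $\xi^*=\nabla w(x^*)$, put
\[
\B(x)=L(\bar\xi)-L(\xi^*)-a(\xi^*)\cdot(\bar\xi-\xi^*)\ge0 .
\]
By strict convexity, $\B(x)=0$ if and only if $\xi^*=\bar\xi$. Finally, let $I(x)$ be the component of $\{t:w(y,t)\ge w(x)\}$ containing $z$, and set
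\[
S=L(\nabla w)I-a(\nabla w)\otimes\nabla w .
\]

Suppose that $w\in C^1_c$. By Sard's lemma on each line, almost every point of $\{w>0,\ w_z\ne0\}$ lies in $\T$. For bounded $\Phi$, the one-dimensional area formula gives
\begin{equation}\label{area}
\int_\T\Phi\,w_z\,dx=\int dy\int_0^\infty\sum_{(z_1,z_2)}\big(\Phi(y,z_1)-\Phi(y,z_2)\big)\,ds,
\end{equation}
where the sum runs over the chords at level $s$.

\begin{lem}\label{chord}
Let $0\le w\in C_c^1(\R^N)$ satisfy $-\Delta_pw=f\in L^\infty(D)$ in an open set $D$. Let $V(x,s,t)$ be a $C^1$ function on $\R^N\times\R\times\R$. For fixed $y,s$ write $V[z,t]=V((y,z),s,t)$ and $g(z_1,z_2)=V[z_2,z_1]-V[z_1,z_2]$. Assume that:
\begin{enumerate}
\item[(i)] $V_t\le0$;
\item[(ii)] $g(z_1,z_2)\le g(z_1,z_0)+g(z_0,z_2)$ whenever $z_1<z_0<z_2$;
\item[(iii)] $V=0$ for $(x,s)$ outside a closed set $Z\subset\R^N\times[s_0,\infty)$, where $s_0>0$ and $\{x:(x,w(x))\in Z\}\subset D$.
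\end{enumerate}
Put $\omega(x,t)=-V_t((y,t),w(x),z)\ge0$ and
\[
Q(x,t)=Se\cdot(\nabla_xV+V_s\nabla w)+V_t\,a_z(\nabla w)w_z+\omega L(\nabla w),
\]
where the derivatives of $V$ are taken at $(x,w(x),t)$. Then
\begin{equation}\label{CI}
\int_\T\omega(x,z^*)\B\,dx\le\int_{\{w>0\}}\max_{t\in I(x)}Q(x,t)\,dx+\int_\T f\,w_z\,V(x,w,z^*)\,dx .
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1: polynomials.} Replace $L$ by $L_\epsilon(\xi)=(\epsilon^2+|\xi|^2)^{p/2}/p$. Replace $w$ by a polynomial $v$ with $v<s_0/2$ on the boundary of a cube, and work inside the cube, in the set $O$ where $v>s_0/2$. We prove \eqref{CI} with $f=-\dv a(\nabla v)$ and with $Q(x,z^*)$ in place of the maximum.

We take $v$ generic in the following sense. Its leading coefficient in $z$ is a nonzero constant and, for $y$ outside a proper algebraic set, $v(y,\cdot)$ has nondegenerate critical points with distinct values. Such polynomials are $C^2$-dense. Indeed, add a small polynomial in $z$ of higher degree so that the complex critical values of $v(0,\cdot)$ are simple and distinct; the corresponding discriminant is then a nonzero polynomial in $y$.

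Let $J$ be the set of $x\in O$ such that $v(x)$ is a critical value of $v(y,\cdot)$. It is relatively closed, semialgebraic, and finite on each line parallel to $e$. Up to a set of dimension at most $N-2$, it is thus a finite union of smooth graphs over the generic $y$. The function $z^*$ is smooth in $O\setminus J$. It is bounded and semialgebraic, hence of bounded variation. So $X(x)=V(x,v(x),z^*(x))$ is a compactly supported $BV$ function whose derivative consists of $\nabla X\,dx$ and of jumps along these graphs. Since $\dv(Se)=fv_z$,
\begin{equation}\label{ibp}
\int Se\cdot\nabla X\,dx+\int fv_zX\,dx+\int\mathcal J(y)\,dy=0,
\end{equation}
where $\mathcal J$ collects the jump terms.

We claim that $\mathcal J\le0$. Jumps of $z^*$ occur only at the level of a local minimum $z_0(y)$ of $v(y,\cdot)$. They occur at $z_0$ and at the outer ends of the two adjacent chords $(z_1,z_0)$ and $(z_0,z_2)$. The jumps of $X$ in the direction $e$ are
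\begin{gather*}
j_1=V[z_1,z_0]-V[z_1,z_2],\qquad j_2=V[z_2,z_1]-V[z_2,z_0],\\
j_0=V[z_0,z_2]-V[z_0,z_1].
\end{gather*}
By (i), $j_1,j_2\ge0$. By (ii), $j_0+j_1+j_2\le0$. Let $\xi_i=\nabla v(y,z_i)$. Differentiating $v(y,z_i(y))=v(y,z_0(y))$ gives $(\xi_i)_z(-\nabla z_i,1)=\xi_i-\xi_0$. Hence, by convexity,
\[
Se\cdot(-\nabla z_i,1)=L(\xi_i)+a(\xi_i)\cdot(\xi_0-\xi_i)\le L(\xi_0),
\]
with equality for $i=0$. The three jumps therefore contribute at most $L(\xi_0)(j_0+j_1+j_2)\le0$. This proves the claim.

Next, $\nabla X=\nabla_xV+V_s\xi+V_t\nabla z^*$. From $v(x^*)=v(x)$ we get $\xi_z^*\nabla z^*=\xi-\overline{\xi^*}-\xi^*_ze$. Since $L(\overline{\xi^*})=L(\xi^*)$, it follows that
\[
Se\cdot\nabla z^*=a_z(\xi)\xi_z+\frac{\xi_z}{\xi_z^*}\big(L(\xi^*)-\B(x^*)\big).
\]
The Jacobian of $x\mapsto x^*$ has absolute value $-\xi_z/\xi_z^*$. Changing variables in the last term,
\[
\int V_t\,Se\cdot\nabla z^*=\int V_t\,a_z(\xi)\xi_z+\int\omega(x,z^*)\big(L(\xi)-\B(x)\big).
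\]
Inserting this in \eqref{ibp} completes Step 1.

\textbf{Step 2: approximation.} By (iii), there is a compact set $E\subset D$ that contains the support of $X$ whenever $v$ is uniformly close to $w$ on a fixed large cube. Take an open set $D'$ with $E\subset D'\Subset D$. In $D'$ solve $-\dv\nabla L_\epsilon(\nabla w_\epsilon)=f_\epsilon$ with boundary values $w$, where $f_\epsilon$ is a mollification of $f$. The functions $w_\epsilon$ are smooth, and $w_\epsilon\to w$ in $C^1_{loc}(D')$ by \cite{DB,To}. Glue $w_\epsilon$, away from $E$, to a mollification of $w$, and approximate the result in $C^2$ by generic polynomials. We obtain $v_\epsilon\to w$ in $C^1$ on the cube, with $-\dv\nabla L_\epsilon(\nabla v_\epsilon)\to f$ boundedly and a.e.\ on $E$.

For $x\in\T$ we have $z^*_\epsilon(x)\to z^*(x)$. For a.e.\ $x$ with $w(x)\geq s_0$, every limit point of $z_\epsilon^*(x)$ lies in $I(x)$. We apply Fatou's lemma on the left of \eqref{CI}, its reverse form to the bounded term $Q$, and dominated convergence to the last term.
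\end{proof}

\subsection{The sign of the stress tensor}

\begin{prop}\label{pos}
Let $u$ and $h$ be as in \eqref{basic}. Let $M$ be a field of nonnegative symmetric matrices with $\|M\|_{C^1}\le1$ and compact support $E$. Let $\tau,\delta\in(0,1)$, and suppose that $u$ is a weak solution near the closed $\tau$-neighborhood $E_\tau\subset B_3$ of $E$. Then
\[
\int T:M\ge-\delta\int_{E_\tau}W-C(\delta\tau)^{-\gamma}h^p .
\]
\end{prop}

\begin{proof}
\textbf{Step 1: one direction.} Fix $x_0\in E$, and let $B',B'',B$ be the balls of center $x_0$ and radii $\tau/4,\tau/2,\tau$. Let $u_n$ solve
\[
-\Delta_pu_n=c\min\{u^q,n\}\quad\text{in }B,\qquad u_n-u\in W^{1,p}_0(B).
\]
Then $u_n\in C^1(B)$ and $0<u_n\le u$. Testing both equations with $u-u_n$ shows that $u_n\to u$ in $W^{1,p}(B)$. With $F_n(s)=\int_0^s\min\{t^q,n\}\,dt$, we have
\begin{equation}\label{super}
-\Delta_pu_n\ge cF_n'(u_n).
\end{equation}
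Let $w\le u_n$ be the product of $u_n$ with a cut-off function in $B$ that equals $1$ near $\overline{B''}$. Let $\chi\in C_c^\infty(B'')$ be radially nonincreasing, with $\chi=1$ on $B'$ and $|\nabla\chi|\le C/\tau$. For $0\le\eta\in C^1_c(B')$ define
\[
V(x,s,t)=\kappa(s)\chi(x)\int_t^z\eta(y,t')\,dt',
\]
where $\kappa\ge0$ vanishes for $s$ below a small positive number and equals $1$ for $s\ge\frac12\min_{\overline{B''}}w$.

Conditions (i) and (iii) of Lemma \ref{chord} hold. As for (ii), write $\chi_i=\chi(y,z_i)$. Then $g(z_1,z_2)-g(z_1,z_0)-g(z_0,z_2)$ equals
\[
\kappa(s)\Big[(\chi_2-\chi_0)\int_{z_1}^{z_0}\eta+(\chi_1-\chi_0)\int_{z_0}^{z_2}\eta\Big].
\]
If the first integral is positive, then $\chi(y,\cdot)$ attains its maximum to the left of $z_0$, so $\chi_2\le\chi_0$. The second term is treated in the same way.

Put $\Theta=\tau^{-1}\|\eta\|_{C^1}$. For $0<s\le w(x)$, let $\ell(x,s)$ be the length of the component of $\{t:w(y,t)\ge s\}$ containing $z$. The function $Q(\cdot,t)$ vanishes outside $B''$. In $B''$ we have $\omega=\chi(y,t)\eta(x)$ and $V_t=-\chi(x)\eta(y,t)$, so that
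\[
Q(x,t)\le2\eta\,Se\cdot e+C\Theta|z-t|\,|\nabla w|^p .
\]
Moreover $w_zV(x,w,z^*)\le0$ on $\T$. By \eqref{super}, \eqref{area} and Fubini's theorem, the last term in \eqref{CI} is at most
\[
-\int\eta(x)\int_0^{w(x)}F_n'(s)\big[(c\chi)(y,z_1)+(c\chi)(y,z_2)\big]\,ds\,dx,
\]
where $(z_1,z_2)$ is the chord at level $s$ through $x$. For $x\in B'$, the bracket differs from $2c(x)$ by at most $C\ell(x,s)/\tau$. Dropping the left side of \eqref{CI}, we obtain
\begin{equation}\label{onedir}
\int\eta\,\big(Se\cdot e-cF_n(w)\big)\ge-C\Theta\int_{B''}\Big[|\nabla w|^p\ell(x,w)+\int_0^{w}s^q\ell(x,s)\,ds\Big]dx .
\end{equation}

\textbf{Step 2: averaging.} As $e$ varies, the segments that define $\ell(x,s)$ form a subset of $B_3\cap\{u\ge s\}$ that is star-shaped about $x$. By \eqref{basic}, $\int_{\mathbb S^{N-1}}\ell^N\,de\le C(h/s)^{p-1}$. Therefore
\begin{equation}\label{short}
\int_{\mathbb S^{N-1}}\ell(x,s)\,de\le C\min\{1,(h/s)^{\alpha_0}\},\qquad\alpha_0=\frac{p-1}N .
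\end{equation}
The matrix $M_\delta=M+\delta I$ is the covariance of a Gaussian. In polar coordinates this reads
\[
M_\delta=\int_{\mathbb S^{N-1}}m(x,e)\,e\otimes e\,de,\qquad m=\frac{c_N}{(\det M_\delta)^{1/2}(e\cdot M_\delta^{-1}e)^{(N+2)/2}},
\]
and $m+|\nabla_xm|\le C\delta^{-\gamma}$. Choose points $x_i\in E$ such that the balls $B_\tau(x_i)$ have bounded overlap, and functions $0\le\zeta_i\in C_c^\infty(B_{\tau/4}(x_i))$ with $|\nabla\zeta_i|\le C/\tau$, $\sum\zeta_i\le1$, and $\sum\zeta_i=1$ on $E$. Apply \eqref{onedir} with $\eta=\zeta_im(\cdot,e)$, integrate in $e$ using \eqref{short}, let $n\to\infty$, and sum over $i$. The result is
\[
\int T:M\ge-C\delta\int_{E_\tau}W-C(\delta\tau)^{-\gamma}\int_{E_\tau}W\min\{1,(h/u)^{\alpha_0}\}.
\]
Split the last integral at $u=Ah$, where $A\ge1$. By \eqref{basic}, it is at most $A^{-\alpha_0}\int_{E_\tau}W+CA^{q+1}h^p$. Taking for $A$ a suitable negative power of $\delta\tau$, and renaming $\delta$, we conclude.
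\end{proof}

\begin{lem}\label{finite}
Let $u$ be a locally bounded weak solution of \eqref{P} in $\Omega\setminus\{x_0\}$. Then $u$ is a weak solution in $\Omega$, and $\dv T=-\frac{u^{q+1}}{q+1}\nabla c+\mathbf f\,\delta_{x_0}$ for some $\mathbf f\in\R^N$.
\end{lem}

\begin{proof}
By scaling, assume that $x_0=0$, $B_4\subset\Omega$ and $|\nabla c|\le\mu/2$. Put $k(r)=\int_{B_1\setminus B_r}W$. Let $r/2\le r_1<r_2\le r\le1$, and let $g$ increase from $0$ to $1$ in the middle third of $(r_1,r_2)$. Fix $\psi\in C_c^\infty(B_2)$ with $0\le\psi\le1$ and $\psi=1$ on $B_1$.

We test the stationarity condition with $g(|x|)\psi(x)x$. In $B_1$, the gradient of this field is $gI+M$, where $M=g'\,x\otimes x/|x|\ge0$. By \eqref{trace},
\[
\frac\mu2k(r_2)\le C_u+C\int g'u|\nabla u|^{p-1}-\int T:M,
\]
where $C_u$ depends only on $u$ in $B_2\setminus B_1$. Rescale by $r$ and put $\tau=(r_2-r_1)/(3r)$. Use Young's inequality for the first integral, recalling that $q+1>p$, and Proposition \ref{pos} for the second. With $\delta$ a small multiple of $\tau^2$, we obtain
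\[
k(r_2)\le\tfrac12k(r_1)+CC_u+Cr^d\Big(\frac r{r_2-r_1}\Big)^\gamma .
\]
The iteration lemma \cite[Lemma 6.1]{Gi} on $[r/2,r]$ gives $k(r)\le C(C_u+1)$. Hence $W\in L^1(B_1)$.

Since $p<N$, the equation extends across $0$. Cutting off at scale $\epsilon$ and using $T\in L^1$, we see that the stationarity condition holds for all test fields vanishing at $0$. This gives the formula for $\dv T$.
\end{proof}

\section{Proof of the a priori estimates}\label{s3}

From now on $0<d<1$. When $\dv T$ is a measure, consider the scale-invariant quantities
\begin{gather*}
\E(x,r)=r^{-d}\int_{B_{3r}(x)}W+r^{1-d}|\dv T|(B_{3r}(x)),\\
h(x,r)=r^\beta\inf_{B_r(x)}u .
\end{gather*}

\begin{lem}\label{decay}
Let $u$ be a weak solution in $B_4$ with $\E(0,1)\le K$.
\begin{enumerate}
\item[(a)] If $d<\sigma<1$, then $\E(0,r)\le C_\sigma(Kr^{\sigma-d}+1)$ for $r\le1$.
\item[(b)] There are $\alpha>0$ and $\varepsilon(K)>0$ such that $h(0,1)\le\varepsilon(K)$ implies $\E(0,r)\le C(K)r^\alpha$ for $r\le1$.
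\end{enumerate}
\end{lem}

\begin{proof}
Write $\E=\E(0,1)$ and $h=h(0,1)$, and let $0<\theta<1/6$. The function $\phi=(\theta^2+|x|^2)^{1/2}$ is convex, $|\nabla\phi|\le1$, and $D^2\phi\ge c_0\theta^{-1}I$ in $B_{6\theta}$. Let $\zeta$ be a cut-off function in $B_{6\theta}$ equal to $1$ on $B_{3\theta}$, and let $\psi$ be as above. Then
\[
M=\psi D^2\phi-c_0\theta^{-1}\zeta I\ge0 .
\]
Testing $\dv T$ with $\psi\nabla\phi$ gives $\int\psi\,T:D^2\phi\le C\E$. Proposition \ref{pos}, with $\delta$ small in terms of $\theta$, then yields
\[
\int\zeta\tr T\le C\theta\,\E+C_\theta h^p .
\]
By the Sobolev inequality, interpolation and \eqref{basic}, we have $\int_{B_1}u^p\le\delta\int_{B_1}|\nabla u|^p+C_\delta h^p$ for every $\delta>0$. So \eqref{trace} gives $\int_{B_{3\theta}}W\le C\theta\E+C_\theta h^p$, that is,
\begin{equation}\label{d1}
\E(0,\theta)\le C\theta^{1-d}\E+C_\theta h^p ,
\end{equation}
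with $C$ independent of $\theta$. Since $h\le C$ at every scale, iteration proves (a).

For (b) we use the estimate of Kilpel\"ainen and Mal\'y \cite[Theorem~1.6]{KM}:
\[
u(x)\le C\inf_{B_1(x)}u+C\int_0^2\Big(t^{p-N}\int_{B_t(x)}cu^q\Big)^{\frac1{p-1}}\frac{dt}t .
\]
Choose $x\in B_\theta$ at which the maximal function of $u^q\mathbf 1_{B_3}$ is at most $C\theta^{-N}\int_{B_3}u^q$. By \eqref{basic}, $\inf_{B_1(x)}u\le Ch$. By H\"older's inequality and \eqref{basic}, $\int_{B_3}u^q\le Ch^{(p-1)\vartheta}\E^{1-\vartheta}$, where $\vartheta=1/(q-p+2)\in(0,1)$. Hence
\begin{equation}\label{d2}
h(0,\theta)^p\le C\theta^{p\beta}h^p+C_\theta h^{p\vartheta}\E^{(1-\vartheta)p'},\qquad p'=\frac p{p-1}.
\end{equation}
Fix $\theta$ small, and put $\E_j=\E(0,\theta^j)$ and $H_j=h(0,\theta^j)^p$. By \eqref{d1} and \eqref{d2},
\[
\E_{j+1}\le\tfrac14\E_j+C_1H_j,\qquad H_{j+1}\le\tfrac14H_j+C_1H_j^\vartheta\E_j^{(1-\vartheta)p'}.
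\]
Since $\vartheta+(1-\vartheta)p'>1$, the quantity $\Phi_j=\E_j+4C_1H_j$ satisfies $\Phi_{j+1}\le\frac34\Phi_j$ once it is below a fixed threshold. For fixed $j$, the two inequalities also show that $\Phi_j\le4^{-j}K+o(1)$ as $H_0\to0$. So the threshold is reached after a number of steps depending only on $K$, provided that $H_0$ is small. This proves (b).
\end{proof}

\begin{prop}\label{lip}
Let $u$ be a weak solution in $B_5$ with $\int_{B_5}W+|\dv T|(B_5)\le K$. Then $\E(x,r)\le C(K)$ for $x\in B_1$ and $r\le1$. In $B_{1/2}$ we have $\Sigma=\{u=\infty\}$, the function $\rho$ is locally Lipschitz, and
\[
|\nabla\rho|\le C(K)(1+\rho).
\]
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{decay}(a). Let $\varepsilon$ be the constant of Lemma \ref{decay}(b) for the resulting bound. Let $x\in B_{1/2}$ with $u(x)<\infty$, and put $r=\min\{1/2,(\varepsilon/u(x))^{1/\beta}\}$. Then $h(x',r)\le\varepsilon$ for all $x'\in B_r(x)$. Thus $v=u_{x,r}$ satisfies $\int_{B_t(x')}v^{q+1}\le C(K)t^{d+\alpha}$ for $x'\in B_1$ and $t\le1$. By H\"older's inequality,
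\[
\int_{B_t(x')}v^{q-p+1}\le C(K)t^{N-p+\alpha'},\qquad\alpha'>0 .
\]
For nonnegative $W^{1,p}$ solutions of $-\Delta_pv=b\,v^{p-1}$ with $b$ in this Morrey class, local boundedness and the Harnack inequality hold \cite[Section~3.1]{MZ}. So $v\le C(K)v(0)\le C(K)$ in a ball of fixed radius, and the gradient estimate \cite{DB,To} gives $|\nabla v(0)|\le C(K)v(0)$.

Hence $x\notin\Sigma$ and $|\nabla u(x)|\le C(K)u(x)/r$, which is the stated bound for $\nabla\rho(x)$. Since $u$ is lower semicontinuous, $\rho$ is also continuous at the points where $u=\infty$. The Lipschitz bound therefore holds across them.
\end{proof}

\begin{lem}\label{cpt}
Let $u_n$ satisfy the bounds in Theorem \ref{comp}, with locally equi-Lipschitz coefficients $c_n\to c>0$. Along a subsequence, either $u_n\to0$ in $C^1_{loc}$, or $u_n$ converges strongly in $W^{1,p}_{loc}\cap L^{q+1}_{loc}$ to a weak solution $u$. In the second case $\rho_n\to\rho$ locally uniformly, $u_n\to u$ in $C^1_{loc}$ outside the singular set of $u$, and $\dv T(u)$ is a measure, the weak limit of $\dv T(u_n)$.
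\end{lem}

\begin{proof}
By Proposition \ref{lip}, the functions $\log(1+\rho_n)$ are locally equi-Lipschitz. Along a subsequence, either $\rho_n\to\infty$ locally uniformly, which is the first case, or $\rho_n$ converges to a locally Lipschitz function $\rho$. Then $u=\rho^{-\beta}\in L^{q+1}_{loc}$ by Fatou's lemma, and $u_n\to u$ in $C^1_{loc}(\{\rho>0\})$.

If $\rho(x)=0$, then $\rho\le Cr$ on $B_r(x)$, so $\int_{B_r(x)}u^{q+1}\ge r^d/C$ for small $r$. The set where an integrable function has positive upper $d$-density is $\mathcal H^d$-null. So each compact part of $\{\rho=0\}$ is covered by finitely many balls with $\sum r_i^d$ arbitrarily small. By Proposition \ref{lip}, the energy of $u_n$ in these balls is at most $C\sum r_i^d$. This proves strong convergence. In particular $T(u_n)\to T(u)$ in $L^1_{loc}$.
\end{proof}

\section{Radial symmetry of the solutions}\label{s4}

\begin{proof}[Proof of Theorem \ref{sym}]
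\textbf{Step 1: global bounds.} We may assume $\sigma\ge d$. In the punctured case, Lemma \ref{finite} shows that $u$ is a weak solution in $\R^N$ with $\dv T=\mathbf f\delta_0$. In both cases, the Caccioppoli and Young inequalities give
\[
\int_{B_R}W\le C\int_{B_{2R}}u^{q+1}+CR^d .
\]
So $\int_{B_{R_n}}W=O(R_n^\sigma)$ for some $R_n\to\infty$. Testing $\dv T$ with $\psi(2x/R_n)\mathbf f$ gives $|\mathbf f|=O(R_n^{\sigma-1})$. Thus $u$ is stationary in both cases.

Apply Lemma \ref{decay}(a) to $u_{x,R_n/4}$, with an exponent in $(\sigma,1)$, and let $n\to\infty$. Then apply Proposition \ref{lip} to $u_{x,R}$ and let $R\to\infty$. We obtain
\begin{equation}\label{glob}
\int_{B_r(x)}W\le Cr^d\quad\text{for all }x,r,\qquad|\nabla\rho|\le C\quad\text{in }\R^N .
\end{equation}
It follows that
\begin{equation}\label{diam}
\text{every connected subset of $\{\rho\le t\}$ has diameter at most $Ct$.}
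\end{equation}
Indeed, suppose that such a set contains two points at distance $l\ge t$. Then it contains the centers of at least $l/(2t)$ disjoint balls of radius $t$, all inside a ball of radius $2l$. On each of them $\rho\le Ct$, so each carries energy at least $t^d/C$. Hence $lt^{d-1}\le Cl^d$, and $l\le Ct$ because $d<1$.

\textbf{Step 2: reflection along transversal chords.} Fix $e$. Let $0<s_1<u(0)$, $R=s_1^{-1/\beta}$ and $s_2>4s_1$. Let $G$ be the component of $\{u>s_1\}$ containing $0$. By \eqref{diam}, $G\subset B_{CR}$.

Put $w=\mathbf 1_G\,\Psi(u)\in C_c^1(\R^N)$, where $\Psi$ is smooth and nondecreasing, vanishes on $[0,3s_1/2]$, is the identity on $[2s_1,3s_2]$, and is constant beyond $4s_2$. Let $\kappa$ be supported in $[3s_1,2s_2]$, rise to $1$ on $[3s_1,4s_1]$, equal $1$ on $[4s_1,s_2]$, and decrease on $[s_2,2s_2]$, with $|\kappa'(s)|\le C/s$. We apply Lemma \ref{chord} with
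\[
D=G\cap\{2s_1<u<3s_2\},\qquad V=-\kappa(s)\phi(z+t),\qquad\phi=\arctan .
\]
Here $g=0$. The last term in \eqref{CI} vanishes by \eqref{area}, since $f=u^q$ and $V$ take the same values at both ends of a chord. The terms of $Q$ that contain $\phi'$ cancel, so that
\[
\omega=\kappa(w)\phi'(z+t),\qquad Q=-\kappa'(w)\phi(z+t)\,Se\cdot\nabla w .
\]

On $G\cap\{3s_1\le u\le4s_1\}$, \eqref{glob} gives $|\nabla u|\le Cs_1/R$. This region therefore contributes to the right side of \eqref{CI} at most
\[
Cs_1^{p}R^{N-p-1}=CR^{d-1}.
\]

It remains to consider $G\cap\{s_2\le u\le2s_2\}$. Let $\zeta=1-\kappa(u)$ on $G\cap\{u\ge s_2\}$ and $\zeta=0$ elsewhere. Then $\zeta\in C^1_c(G)$, and $Q=\phi(z+t)\,Se\cdot\nabla\zeta$ in this region. By \eqref{glob} and \eqref{diam},
\[
|\nabla\zeta|\le Cs_2^{1/\beta},\qquad|t-z|\le Cs_2^{-1/\beta}\quad\text{for }t\in I(x).
\]
So replacing $\phi(z+t)$ by $\phi(2z)$ costs at most $C\int_{G\cap\{u\ge s_2\}}W$. Now write $S=T+F(u)I$, with $F(s)=s^{q+1}/(q+1)$. Stationarity, tested with $\phi(2z)\zeta e$, gives
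\[
\int\phi(2z)\,Te\cdot\nabla\zeta=-2\int\phi'(2z)\,\zeta\,Te\cdot e .
\]
Let $\widetilde F(s)=-\int_{s_2}^sF\kappa'$ for $s\ge s_2$ and $\widetilde F(s)=0$ otherwise. Then $0\le\widetilde F\le F$, and
\[
\int\phi(2z)F(u)\zeta_z=-2\int_G\phi'(2z)\widetilde F(u).
\]
Thus the whole region contributes at most $C\int_{G\cap\{u\ge s_2\}}W$, which tends to $0$ as $s_2\to\infty$.

We have proved, for the chords of $u$, that
\[
\int_{\T\cap G\cap\{u>4s_1\}}\phi'(z+z^*)\,\B\,dx\le CR^{d-1}.
\]
As $s_1\to0$, the sets $G$ exhaust $\R^N$ and the right side tends to $0$. Hence $\B\equiv0$. In other words, in every direction $e$,
\begin{equation}\label{refl}
\nabla u(x^*)=\nabla u(x)-2(\nabla u(x)\cdot e)\,e
\end{equation}
at the ends of every transversal chord.

\textbf{Step 3: level sets are spheres.} Let $x\notin\Sigma$ with $\nabla u(x)\ne0$, and put $s=u(x)$ and $\nu=\nabla u(x)/|\nabla u(x)|$. For $e\cdot\nu>0$, let $\ell(e)$ be the first $t>0$ with $u(x+te)=s$. It is finite by \eqref{diam}.

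By Sard's lemma on this line, the chord from $x$ to $x+\ell(e)e$ is a limit of transversal chords at levels $s_j\downarrow s$. So it satisfies \eqref{refl}, and is itself transversal. Thus $\ell$ is $C^1$ on the hemisphere $\{e\cdot\nu>0\}$. Differentiate $u(x+\ell(e)e)=s$ in a direction $e'\perp e$ and use \eqref{refl}:
\[
(\nu\cdot e)\,\partial_{e'}\ell=\ell\,\nu\cdot e' .
\]
Hence $\ell(e)=2R_0\,\nu\cdot e$ for some $R_0>0$. These chords fill the ball $B_{R_0}(x_0)$, where $x_0=x+R_0\nu$. So $u>s$ in this ball, while $u=s$ and $|\nabla u|=|\nabla u(x)|$ on its boundary.

In a thin shell around this sphere, $u$ is smooth and its level surfaces are connected. By what we just proved, $|\nabla u|$ is constant on each of them. So a suitable function of $u$ solves the eikonal equation and is constant on the sphere. It is then the signed distance to the sphere, up to a constant, and $u$ is radial about $x_0$ in the shell.

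\textbf{Step 4: radial symmetry.} Let $R_1<|x-x_0|<R_2$ be the maximal annulus containing this shell in which $u$ is finite and radial, with $u'<0$. There $r^{N-1}|u'|^{p-1}$ is increasing. If $R_2<\infty$, then $u'(R_2)<0$, and Step 3 extends the annulus. So $R_2=\infty$.

Suppose that $R_1>0$. Then $u'$ is bounded near $R_1$, so $u$ is finite on $\partial B_{R_1}(x_0)$. By maximality, $\nabla u=0$ there. Step 3, applied to the spheres of radius $r\downarrow R_1$, gives $u\ge u(R_1)$ in $B_{R_1}(x_0)$. Since $\Delta_pu<0$, this contradicts the strong maximum principle and Hopf's lemma \cite{Va}. So $R_1=0$.

\textbf{Step 5: the singular case.} Suppose that $u(x_0)=\infty$. By \eqref{glob} and \eqref{basic}, $X=r^\beta u$ lies between two positive constants. So does $Y=(r^{\beta+1}|u'|)^{p-1}$, by \eqref{glob} and because $r^{N-1}|u'|^{p-1}\ge\int_0^rt^{N-1}u^q\,dt$. In the variable $\log r$,
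\[
\dot X=\beta X-Y^{1/(p-1)},\qquad\dot Y=X^q-(d+\beta)Y .
\]
The divergence of this field is $-d<0$, so there is no periodic orbit in the open quadrant. The only equilibrium there has $X=\Lambda$. Its Jacobian has trace $-d$ and determinant $\beta(d+\beta)(\frac q{p-1}-1)>0$, so it is a sink. By the Poincar\'e--Bendixson theorem, this sink belongs to the $\alpha$-limit set of our orbit. Its stability forces the orbit to be constant. Thus $u=U_0(\cdot-x_0)$.
\end{proof}

We can now classify the singularities.

\begin{proof}[Proof of Theorems \ref{main}, \ref{iff} and \ref{comp}]
Let $u_n$ be as in Theorem \ref{comp}. Let $x_n\to x_0\in\Omega$, where $x_n$ is a singular point of $u_n$, and let $r_n\to0$. Consider
\[
v_n(x)=c(x_n)^{\beta/p}r_n^\beta\,u_n(x_n+r_nx).
\]
The coefficients in the equations for $v_n$ tend to $1$. By Proposition \ref{lip}, for each $R$ and all large $n$,
\[
\int_{B_R}W(v_n)\le CR^d,\qquad|\dv T(v_n)|(B_R)\le Cr_n^{1-d},
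\]
with $C$ independent of $R$ and $n$. Moreover $v_n(0)=\infty$. By Lemma \ref{cpt}, every subsequence has a further subsequence that converges to a stationary solution of \eqref{LE} in $\R^N$. The limit is singular at $0$ and has energy at most $CR^d$ in $B_R$. By Theorem \ref{sym}, it is $U_0$. Therefore
\begin{equation}\label{blow}
v_n^{-1/\beta}\to\Lambda^{-1/\beta}|x|\quad\text{locally uniformly in }\R^N .
\end{equation}

Suppose that $\dv T(u)$ is a measure, as it is when $u$ is stationary. Taking $u_n=u$ and $x_n=x_0$ in \eqref{blow} shows that each $x_0\in\Sigma$ is isolated and that \eqref{asym} holds. Conversely, if $\Sigma$ is discrete, then $\dv T$ is a measure by Lemma \ref{finite}. This proves Theorems \ref{main} and \ref{iff}. Theorem \ref{comp}(i) now follows from Lemma \ref{cpt}.

If Theorem \ref{comp}(ii) failed, then along a subsequence $u_n$ would have singular points $x_n\ne x_n'$, in a fixed compact set, with $r_n=|x_n-x_n'|\to0$. Then $v_n^{-1/\beta}$ would vanish at a point of the unit sphere, which contradicts \eqref{blow}.
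\end{proof}

\begin{proof}[Proof of Corollary \ref{dir}]
By \cite{Ra}, an unbounded continuum of solutions $(\lambda,v)\in[0,\infty)\times C(\overline\Omega)$ issues from $(0,0)$. Since $(1+v)^q\ge v^{p-1}$, $\lambda$ is at most the first Dirichlet eigenvalue of $-\Delta_p$. So there are bounded solutions $(\lambda_n,v_n)$ with $\lambda_n\to\lambda$ and $\|v_n\|_\infty\to\infty$. The Pohozaev identity \cite{DMS} and the equation tested with $v_n$ give
\[
4\mu\int_\Omega(1+v_n)^{q+1}\le\frac{N-p}p\int_\Omega(1+v_n)^q .
\]
Thus $v_n$ is bounded in $L^{q+1}(\Omega)$, and hence in $W_0^{1,p}(\Omega)$.

By the moving plane theorem of \cite{DS}, each $x$ in a fixed neighborhood of $\partial\Omega$ is the vertex of a cone of fixed size in $\Omega$ on which $v_n\ge v_n(x)$, as in \cite{FLN}. So $v_n\le C$ in that neighborhood.

Theorem \ref{comp} applies to the solutions $u_n=\lambda_n^{\beta/p}(1+v_n)$ of \eqref{LE}. Suppose that the limit $u$ has no singular point. Then $u_n$ is locally uniformly bounded, and the equation
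\[
-\Delta_p(1+v_n)=u_n^{q-p+1}(1+v_n)^{p-1}
\]
together with the $L^{q+1}$ bound makes $v_n$ uniformly bounded, a contradiction. So $u$ is positive and singular. The bound near $\partial\Omega$ then shows that $\lambda>0$ and that $\Sigma$ is finite. Take $v=\lambda^{-\beta/p}u-1$.
\end{proof}

\begin{rem}\label{sharp}
The upper bound in \eqref{range} cannot be raised.

If $d>1$, let $u$ be the function $U_0$ of dimension $N-1$, extended independently of $x_N$. It is a weak solution that is singular on a line. It is stationary, because the flux of $T$ against a test field through the cylinder of radius $\epsilon$ about this line is $O(\epsilon^{d-1})$.

If $d=1$, then \eqref{asym} fails for a point force. For $b\in\R^N\setminus\{0\}$, let $\rho$ be the support function of the convex body
\[
\{\xi:\ |\xi|^p/p-b\cdot\xi\le k\},\qquad k=\beta^{1-p}/(N-1).
\]
Then $|\nabla\rho|^{p-2}\nabla\rho=b+m(x)x$, with $m$ homogeneous of degree $-1$. Taking the divergence, and the scalar product with $\nabla\rho$, we find
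\[
\Delta_p\rho=(N-1)m,\qquad m\rho=|\nabla\rho|^p/p'+k .
\]
So $\rho\,\Delta_p\rho=(N-d)|\nabla\rho|^p/p'+\beta^{1-p}$, which is \eqref{LE} for $u=\rho^{-\beta}$. This solution is homogeneous and not radial, and $\dv T$ is a measure by Lemma \ref{finite}.
\end{rem}

\end{document}
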